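\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}

\newcommand{\Ent}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sec}{\mathcal{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}

\numberwithin{equation}{section}

\begin{document}

\title[Entropy of ancient solutions]{The entropy of ancient solutions
to the heat equation without integrability assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

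\begin{abstract}
Guo, Philipowski and Thalmaier showed, under two integrability
assumptions, that the entropy of a positive solution of the heat
equation along a super Ricci flow is convex, and that ancient
solutions with sublinear entropy are constant. We remove both
assumptions for complete Ricci flows with bounded scalar curvature, by
proving Widder's uniqueness theorem for these flows. For general
complete super Ricci flows the unconditional statement is false in
every dimension, and the necessary and sufficient condition is
conservation of mass. For the localized entropy no condition is needed
on any complete super Ricci flow, and we determine its exact growth
rate for every positive ancient solution.
\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a connected $n$-dimensional manifold without boundary, and
let $(g(t))_{t\ge0}$ be a smooth family of complete metrics on $M$ with
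\begin{equation}\label{srf}
  \frac{\partial g}{\partial t}\le 2\Ric .
\end{equation}
These assumptions are in force throughout. By a \emph{solution} we
mean a smooth function $u$, defined on $[0,\infty)\times M$ unless
stated otherwise, such that
\begin{equation}\label{heat}
  \frac{\partial u}{\partial t}+\Delta_{g(t)}u=0 .
\end{equation}
After reversing time, $u$ is an ancient solution of the heat equation
along a super Ricci flow. Let $X$ be the diffusion generated by
$\Delta_{g(t)}$ and started at a fixed point $x$ \cite{ACT}. It does
not explode \cite[Theorem~1]{KP}. Guo, Philipowski and Thalmaier
\cite{GPT} associated with a nonnegative solution the entropy
\begin{equation*}
  \Ent(t)=\E\left[(u\log u)(t,X_t)\right],
\end{equation*}
and with a positive solution also the localized entropy
\begin{equation*}
  \Ent_M(t)=\lim_{D\uparrow M}
  \E\left[(u\log u)(t\wedge\tau_D,X_{t\wedge\tau_D})\right],
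\end{equation*}
where $\tau_D$ is the exit time from a relatively compact domain $D$.
Their main results \cite[Theorems~2.1 and~4.1]{GPT} say that $\Ent$ is
non-decreasing and convex, and that $\Ent(t)=o(t)$ forces $u$ to be
constant, provided that
\begin{equation}\label{cond}
  \E\left[|\nabla(u\log u)|^2(t,X_t)\right]<\infty,\qquad
  \E\left[\Big|\nabla\frac{|\nabla u|^2}{u}\Big|^2(t,X_t)\right]<\infty
\end{equation}
for $t>0$. Their Liouville theorem for $\Ent_M$
\cite[Theorem~5.5]{GPT} requires instead that $|\nabla u|^2/u$ be
bounded on each $[0,t]\times M$. These hypotheses concern derivatives
of $u$ at spatial infinity, and one would like to do without them.

For a fixed metric with $\Ric\ge0$ much is known. Souplet and Zhang
\cite{SZ} and Mosconi \cite{Mo} proved Liouville theorems under
pointwise growth conditions, and Lin and Zhang \cite{LZ} represented
all nonnegative ancient solutions as integrals of separated ones. For
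evolving metrics, Kunikawa and Sakurai \cite{KS} obtained a pointwise
Liouville theorem under further hypotheses on the flow, which include a
trace Harnack inequality; see also \cite{GP} for bounded solutions on
closed manifolds. Huang and Peng \cite{HP} recently proved the
monotonicity of Perelman's entropy on complete Ricci flows under only a
lower scalar curvature bound. Their work concerns the conjugate heat
equation with compactly supported data. We know of no earlier result
that removes \eqref{cond} when the metric evolves.

In this paper we determine when \eqref{cond} can be removed. Call a
nonnegative solution \emph{conservative} if
\begin{equation}\label{mass}
  \E\left[u(t,X_t)\right]=u(0,x)\quad\text{for all }t\ge0 .
\end{equation}
We first show that \eqref{mass} alone yields both entropy formulas and
the Liouville theorem, for which it is also necessary. For $\Ent_M$ the
Liouville theorem holds with no hypothesis at all
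(Theorems~\ref{formulas} and~\ref{liouville}).

The Liouville theorem is the extreme case of an identity. For every
positive solution $u$ and every $\lambda\ge0$ there is a largest
solution $u_\lambda$ with $0\le u_\lambda\le u$ and
$|\nabla u_\lambda|\le\sqrt\lambda\,u_\lambda$, and we prove
(Theorem~\ref{rate})
\begin{equation*}
  \lim_{t\to\infty}\frac{\Ent_M(t)}{t}
  =\int_0^\infty(u-u_\lambda)(0,x)\,d\lambda .
\end{equation*}
For a minimal solution with $u(0,x)=1$ the growth rate is therefore
exactly $\sup|\nabla\log u|^2$.

It remains to ask whether \eqref{mass} is automatic. In general it is
not. In every dimension we construct complete flat metrics satisfying
\eqref{srf}, together with a nonconstant solution $u\ge1$ whose entropy
$\Ent(t)$ vanishes for $t\ge1$ (Theorem~\ref{counter}). On the other
hand, \eqref{mass} is automatic for Ricci flows whose \emph{scalar}
curvature is bounded on compact time intervals, with no other curvature
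bound and no noncollapsing assumption. It is also automatic for super
Ricci flows with $|\partial g/\partial t|$ bounded on compact time
intervals (Theorem~\ref{widder}). On all these flows, every nonnegative
solution with sublinear entropy is constant. We do not know whether
\eqref{mass} can fail on a Ricci flow with unbounded scalar curvature.

\begin{remark}
The solution in Theorem~\ref{counter} satisfies \eqref{cond} for each
$t>0$. So \eqref{cond} has to be read in the form in which it is used
in the proofs of \cite{GPT}, with both expectations locally integrable
in $t$. In that form the first condition gives $\Ent=\Ent_M$, and this
implies \eqref{mass} when the entropy is finite.
\end{remark}

\section{Convexity of the entropy and conservation of mass}
This section contains the two entropy formulas. For a positive solution
$u$ put
\begin{equation*}
  J=\frac{|\nabla u|^2}{u},\qquad
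  \Sigma=2u\left(|\nabla\nabla\log u|^2+\Big(\Ric-\frac12
  \frac{\partial g}{\partial t}\Big)(\nabla\log u,\nabla\log u)\right),
\end{equation*}
and let $\I(t)=\E[J(t,X_t)]$ and $\Sec(t)=\E[\Sigma(t,X_t)]$. Both take
values in $[0,\infty]$.

\begin{theorem}\label{formulas}
Let $u$ be a positive solution on $[0,T]\times M$.
\begin{enumerate}
\item If $\E[u(T,X_T)]=u(0,x)$, then for all $t\le T$ we have, in
$(-\infty,\infty]$,
\begin{equation}\label{two}
  \Ent(t)=\Ent_M(t)=\Ent(0)+\int_0^t\I(s)\,ds,\qquad
  \I(t)=\I(0)+\int_0^t\Sec(s)\,ds .
\end{equation}
In particular $\Ent$ is non-decreasing and convex. If $\Ent(T)<\infty$,
then $\Ent'=\I$ on $[0,T)$ and $\Ent''=\Sec$ almost everywhere.
\item If $\E[u(T,X_T)]\ne u(0,x)$, then $\Ent_M(T)=\infty$.
\end{enumerate}
\end{theorem}

\begin{notation}
We write $\PP_{s,y}$ for the law of $X$ started from $y$ at time $s$,
and $P_{s,t}f(y)=\E_{s,y}[f(X_t)]$. This operator has a smooth positive
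kernel $p(s,y;t,\cdot)$ with respect to $\vol_{g(t)}$. Distances and
closed balls for $g(t)$ are denoted by $d_t$ and $B_t$.
\end{notation}

We use the following standard facts without further comment. By
interior parabolic estimates, a locally bounded sequence of solutions
on $[0,t)\times M$ is precompact in
$C^\infty_{\rm loc}([0,t)\times M)$. Hence, for $f\ge0$, the function
$P_{\cdot,t}f$ is a solution on $[0,t)\times M$ whenever it is locally
bounded. If $u\ge0$ is a solution, then $u(t,X_t)$ is a local
martingale and hence a supermartingale, so that
$u(s,\cdot)\ge P_{s,t}u(t,\cdot)$. Thus $u(s,y)=0$ implies $u=0$ at all
times $t\ge s$. Applying this to $u-P_{\cdot,T}u(T,\cdot)$, we see that
$\E[u(T,X_T)]=u(0,x)$ is equivalent to
\begin{equation}\label{repr}
  u(s,\cdot)=P_{s,t}u(t,\cdot),\qquad 0\le s\le t\le T .
\end{equation}
In particular a conservative solution is positive or identically zero.

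The other ingredient is a set of known semigroup estimates. The last
two are of the type introduced by Hamilton \cite{Ha} and Wang
\cite{Wa}.

\begin{lemma}\label{semigroup}
Let $0\le s<t$.
\begin{enumerate}
\item If $f$ is bounded and smooth, then
$|\nabla P_{s,t}f|\le P_{s,t}|\nabla f|$.
\item If $f$ is $1$-Lipschitz for $g(t)$, then $P_{s,t}f$ is
$1$-Lipschitz for $g(s)$, and the variance of $f(X_t)$ under
$\PP_{s,y}$ is at most $2(t-s)$.
\item If $f$ is measurable, $0\le f\le m$ and $v=P_{s,t}f$, then
\begin{equation}\label{hamilton}
  (t-s)\,|\nabla v|^2\le v^2\log(m/v).
\end{equation}
If $m=1$, then for all $y,z\in M$
\begin{equation}\label{harnack}
  v(z)\ge v(y)^2\exp\left(-\frac{d_s(y,z)^2}{2(t-s)}\right).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For complete metrics satisfying \eqref{srf}, and positive $f\in C^1(M)$
that are constant outside a compact set, Cheng \cite[Section~3]{Ch}
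proved
\begin{gather*}
  |\nabla P_{s,t}f|\le P_{s,t}|\nabla f|,\qquad
  P_{s,t}f^2-(P_{s,t}f)^2\le2(t-s)P_{s,t}|\nabla f|^2,\\
  (t-s)\frac{|\nabla P_{s,t}f|^2}{P_{s,t}f}
  \le P_{s,t}(f\log f)-P_{s,t}f\,\log P_{s,t}f .
\end{gather*}
Since $g(t)$ is complete, it admits cutoff functions with arbitrarily
small gradient. So (1) and (2) follow by cutting off, truncating and
smoothing. The third inequality gives \eqref{hamilton}, which extends
to measurable $f$ by bounded almost everywhere approximation. Finally,
\eqref{hamilton} says that $\sqrt{\log(1/v)}$ has Lipschitz constant at
most $1/(2\sqrt{t-s})$, and this implies \eqref{harnack}.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{formulas})]
By \cite[Lemma~2.2]{GPT} we have $(\partial_t+\Delta)(u\log u)=J$ and
$(\partial_t+\Delta)J=\Sigma$. By It\^o's formula and monotone
convergence,
\begin{gather}
  \Ent_M(t)=\Ent(0)+\int_0^t\I(s)\,ds,\label{EM}\\
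  \lim_{D\uparrow M}\E\left[J(t\wedge\tau_D,X_{t\wedge\tau_D})\right]
  =\I(0)+\int_0^t\Sec(s)\,ds.\label{IM}
\end{gather}
If $\Ent_M(T)<\infty$, the variables
$u(T\wedge\tau_D,X_{T\wedge\tau_D})$ are uniformly integrable by de la
Vall\'ee Poussin's criterion. They have mean $u(0,x)$ and converge to
$u(T,X_T)$. This proves (2).

In case (1), $u(t,X_t)$ is a martingale on $[0,T]$. Jensen's inequality
gives $\Ent_M(t)\le\Ent(t)$, and Fatou's lemma gives the reverse
inequality. This is the first formula.

Now apply Lemma~\ref{semigroup}(1) to the bounded functions
$f_k=ku(t,\cdot)/(k+u(t,\cdot))$. They satisfy
$|\nabla f_k|\le|\nabla u|$, and $P_{\cdot,t}f_k\uparrow u$ by
\eqref{repr}. Therefore
$|\nabla u|(s,\cdot)\le P_{s,t}|\nabla u|(t,\cdot)$, and by the
Cauchy--Schwarz inequality
\begin{equation*}
  J(s,\cdot)\le\frac{(P_{s,t}|\nabla u|(t,\cdot))^2}{P_{s,t}u(t,\cdot)}
  \le P_{s,t}J(t,\cdot),\qquad s\le t\le T.
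\end{equation*}
If $\I(t)<\infty$, then $J(s,X_s)$ is thus a true submartingale on
$[0,t]$, and optional stopping shows that the limit in \eqref{IM} is at
most $\I(t)$. This is trivial if $\I(t)=\infty$. By Fatou's lemma the
limit is also at least $\I(t)$.
\end{proof}

\section{Entropy and its rate of growth}
We turn to large times and begin with sublinear growth.

\begin{theorem}\label{liouville}
Let $u$ be a nonnegative solution.
\begin{enumerate}
\item If $\liminf_{t\to\infty}\Ent(t)/t\le0$, then
$\E[u(t,X_t)]\to\inf u$ as $t\to\infty$. Such a solution is constant if
and only if it is conservative.
\item If $u$ is positive and $\liminf_{t\to\infty}\Ent_M(t)/t\le0$,
then $u$ is constant.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (2), $\Ent_M$ is finite. By Theorem~\ref{formulas}, $u$ is
conservative and $\I$ is non-decreasing. The growth assumption forces
$\I\equiv0$. Hence $\nabla u\equiv0$, and $u$ is constant by
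\eqref{heat}.

In case (1), let $u^*(s,\cdot)$ be the decreasing limit of
$P_{s,t}u(t,\cdot)$ as $t\to\infty$. By dominated convergence $u^*$ is
a conservative solution. Since $0\le u^*\le u$, we have
$u^*\log u^*\le u\log u+1/e$. Either $u^*\equiv0$, or (2) applies to
$u^*$ by \eqref{two}. So $u^*$ is a constant $c\le\inf u$. As
$\E[u(t,X_t)]\to c$, we have $c=\inf u$. If $u$ is conservative, then
$u=u^*$.
\end{proof}

To treat all growth rates we use Doob transforms, which may explode
(cf.\ \cite{Fo}). For a positive solution $v$, let $\Q^v_{s,y}$ be the
law of the diffusion with generator
$\Delta+2\langle\nabla\log v,\nabla\,\cdot\,\rangle$ started at
$(s,y)$, and let $\zeta$ be its lifetime. By Girsanov's theorem,
\begin{equation}\label{doob}
  v(s,y)\,\Q^v_{s,y}(G\cap\{\zeta>t\})=\E_{s,y}\left[v(t,X_t)1_G\right]
\end{equation}
for events $G$ determined by the path up to time $t$. So $v$ is
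conservative if and only if $\zeta=\infty$ almost surely. Under
$\Q^v_{s,y}$ the process $\log v(t,X_t)$ is the sum of
$A_t=\int_s^t|\nabla\log v|^2(r,X_r)\,dr$ and a local martingale with
quadratic variation $2A_t$. Hence, almost surely on $\{\zeta=\infty\}$,
\begin{equation}\label{lln}
  \log v(t,X_t)=(1+o(1))A_t+O(1)\quad\text{as }t\to\infty .
\end{equation}

Fix a positive solution $u$, write $\Q=\Q^u$, and define
\begin{equation*}
  \Lambda=\liminf_{\N\ni k\to\infty}\frac{\log^+u(k,X_k)}{k}
  \quad\text{if }\zeta=\infty,\qquad
  \Lambda=\infty\quad\text{if }\zeta<\infty .
\end{equation*}

\begin{theorem}\label{rate}
Let $u$ be any positive solution.
\begin{enumerate}
\item For $\lambda\ge0$, the function
$u_\lambda(s,y)=u(s,y)\,\Q_{s,y}(\Lambda\le\lambda)$ is the largest
solution $v$ with $0\le v\le u$ and $|\nabla v|\le\sqrt\lambda\,v$.
\item We have $t^{-1}\log u(t,X_t)\to\Lambda$, $\Q_{s,y}$-almost surely
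on $\{\zeta=\infty\}$.
\item With $\Theta=\int_0^\infty(u-u_\lambda)\,d\lambda\in[0,\infty]$,
\begin{equation}\label{slope}
  \frac{|\nabla u|^2}{u}\le\Theta\qquad\text{and}\qquad
  \lim_{t\to\infty}\frac{\Ent_M(t)}t=\Theta(0,x).
\end{equation}
\end{enumerate}
\end{theorem}

Part (2) is an analogue of the Shannon type theorem for Brownian motion
on covering manifolds \cite{Ka}, but here there is no stationarity. Its
place is taken by the next lemma, which turns a growth bound along
paths into a pointwise gradient bound. A \emph{tail event} is a
measurable subset of $\{\zeta=\infty\}$ which, for every $t$, is
determined by the path after time $t$.

\begin{lemma}\label{key}
Let $G\subset\{\Lambda\le\lambda\}$ be a tail event. Then
$w(s,y)=u(s,y)\Q_{s,y}(G)$ is a conservative solution and
$|\nabla w|\le\sqrt\lambda\,w$.
\end{lemma}

\begin{proof}
The Markov property and \eqref{doob} give
$w(s,\cdot)=P_{s,t}w(t,\cdot)$. As $w\le u$, this proves the first
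claim.

Fix $\mu>\lambda$ and integers $N'\ge N>\max(s,1)$. Call $k\in\N$
\emph{low} if $u(k,X_k)\le e^{\mu k}$. On $G$ there are infinitely many
low integers. So the events
\begin{equation*}
  G_{N'}=G\cap\{\text{some }k\in[N,N']\text{ is low}\}
\end{equation*}
increase to $G$ as $N'\to\infty$. Decomposing according to the last low
integer in $[N,N']$, we obtain
\begin{equation*}
  u(s,y)\,\Q_{s,y}(G_{N'})=\sum_{k=N}^{N'}P_{s,k}f_k(y),
\end{equation*}
where
\begin{equation*}
  f_k(z)=u(k,z)\,1_{\{u(k,z)\le e^{\mu k}\}}\,
  \Q_{k,z}\big(G\cap\{\text{no }j\in(k,N']\text{ is low}\}\big)
  \le e^{\mu k}.
\end{equation*}
Put $v_k=P_{s,k}f_k$ and $c_k=\sqrt{(\mu k+2\log k)/(k-s)}$. Where
$v_k\ge k^{-2}$, estimate \eqref{hamilton} gives
$|\nabla v_k|\le c_kv_k$. Elsewhere it gives
$|\nabla v_k|\le c_kk^{-2}$, because $r\mapsto r^2\log(e^{\mu k}/r)$
increases on $(0,k^{-2}]$. Summing over $k$ and letting $N'\to\infty$,
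we find at time $s$
\begin{equation*}
  |\nabla w|\le\Big(\sup_{k\ge N}c_k\Big)\Big(w+\sum_{k\ge N}k^{-2}\Big).
\end{equation*}
Now let $N\to\infty$ and then $\mu\downarrow\lambda$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{rate})]
By Lemma~\ref{key}, $u_\lambda$ belongs to the class described in (1).
Let $v\not\equiv0$ be any member of this class. The local martingale
$v(t,X_t)$ has quadratic variation at most $2\lambda\int v^2\,dt$. By
Gronwall's lemma it is an $L^2$-martingale, so $v$ is conservative and
positive. For $G$ determined by the path up to a finite time, and all
large $t$, formula \eqref{doob} gives
\begin{equation*}
  v(s,y)\,\Q^v_{s,y}(G)\le u(s,y)\,\Q_{s,y}(G\cap\{\zeta>t\}).
\end{equation*}
Letting $t\to\infty$ and using a monotone class argument, we get
$v(s,y)\Q^v_{s,y}\le u(s,y)\Q_{s,y}$ as measures.

Let $\bar\Lambda=\limsup_{t\to\infty}t^{-1}\log^+u(t,X_t)$ if
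$\zeta=\infty$, and $\bar\Lambda=\infty$ otherwise. Under $\Q^v_{s,y}$
the process $(u/v)(t,X_t)$ is a positive local martingale, so almost
every path of it is bounded. Together with \eqref{lln} this shows that
$\bar\Lambda\le\lambda$ holds $\Q^v_{s,y}$-almost surely. Consequently
\begin{equation*}
  v(s,y)\le u(s,y)\,\Q_{s,y}(\bar\Lambda\le\lambda)\le u_\lambda(s,y).
\end{equation*}
This also holds for $v\equiv0$, and it proves (1). Taking $v=u_\lambda$
shows that $\Lambda$ and $\bar\Lambda$ have the same law under
$\Q_{s,y}$. Since $\Lambda\le\bar\Lambda$, they agree almost surely.
Apply \eqref{lln} to $u$. As $A_t$ is non-decreasing, both $A_t/t$ and
$t^{-1}\log u(t,X_t)$ converge to $\Lambda$ on $\{\zeta=\infty\}$. This
proves (2).

For (3), note that $\Theta(s,y)=u(s,y)\int\Lambda\,d\Q_{s,y}$. Suppose
this is finite at $(s,y)$. For $\varepsilon>0$ and $j\ge0$, let $w_j$
be the solution that Lemma~\ref{key} associates with the event
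$\{(j-1)\varepsilon<\sqrt\Lambda\le j\varepsilon\}$. The nonnegative
solution $u-\sum_jw_j$ vanishes at $(s,y)$, and hence so does its
gradient. At this point, therefore,
\begin{equation*}
  |\nabla u|\le\sum_jj\varepsilon\,w_j
  \le u\int(\sqrt\Lambda+\varepsilon)\,d\Q_{s,y}.
\end{equation*}
Letting $\varepsilon\to0$ and using the Cauchy--Schwarz inequality, we
obtain $J\le\Theta$. Each $u-u_\lambda$ is a nonnegative solution, so
$\I(t)\le\E[\Theta(t,X_t)]\le\Theta(0,x)$. By \eqref{EM},
$\limsup\Ent_M(t)/t\le\Theta(0,x)$.

If $u$ is not conservative, then $\Ent_M(t)=\infty$ for large $t$, and
we are done. Otherwise \eqref{EM}, \eqref{doob} and Fatou's lemma give
\begin{equation*}
  \liminf_{t\to\infty}\frac{\Ent_M(t)}t
  =u(0,x)\liminf_{t\to\infty}\int\frac{A_t}t\,d\Q_{0,x}
  \ge\Theta(0,x).\qedhere
\end{equation*}
\end{proof}

A positive solution $u$ is \emph{minimal} if every solution between $0$
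and $u$ is a multiple of $u$.

\begin{corollary}
If $u$ is minimal, then
\begin{equation*}
  \lim_{t\to\infty}\frac{\Ent_M(t)}t
  =u(0,x)\sup_{[0,\infty)\times M}|\nabla\log u|^2 .
\end{equation*}
\end{corollary}

\begin{proof}
We have $u_\lambda=u$ if $\lambda\ge\sup|\nabla\log u|^2$, and
$u_\lambda=0$ otherwise.
\end{proof}

For exactly linear entropy, \cite[Theorems~4.4 and~5.6]{GPT} obtain a
separation of variables. Their argument now needs no integrability
assumption, and one more step shows that the flow splits.

\begin{proposition}
Let $u$ be a nonconstant positive solution on $[0,T]\times M$ for which
$\Ent_M$ is finite and affine. Then $M=\R\times M'$,
$g(t)=dz^2+g'(t)$ and $u=e^{bz-b^2t}$ for $t\le T$, where $b>0$ and the
$g'(t)$ are metrics on $M'$.
\end{proposition}

\begin{proof}
By Theorem~\ref{formulas}, mass is conserved, $\I$ is constant and
$\Sigma\equiv0$. Hence $\nabla\log u$ is parallel for each $t$. Its
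squared length is the constant $b^2=\I/u(0,x)$, and
$\partial_t\log u=-b^2$. Since $u$ is nonconstant we may take $b>0$,
and $z=(\log u+b^2t)/b$ does not depend on $t$. The parallel field
$\nabla z$ lies in the kernel of $\Ric$. As $\Sigma=0$, it also lies in
the kernel of the nonnegative tensor $2\Ric-\partial_tg$. Thus
$\partial_tg(\nabla z,\cdot)=0$, so that $\nabla z$ does not depend on
$t$. Its flow gives the splitting.
\end{proof}

\begin{example}
On Euclidean space the nonnegative solutions are the functions
$u(t,y)=\int e^{\langle\xi,y\rangle-|\xi|^2t}\mu(d\xi)$, with a unique
measure $\mu\ge0$ (see \cite{LZ}). The bound
$|\nabla u|\le\sqrt\lambda\,u$ holds exactly when $\mu$ is carried by
$\{|\xi|^2\le\lambda\}$. So $u_\lambda$ is obtained by restricting
$\mu$ to this ball, and $\Theta=\Delta u$. In this case the inequality
in \eqref{slope} is the Li--Yau inequality \cite{LY} for ancient
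solutions.
\end{example}

\section{Loss of mass under super Ricci flow}
Here we show that conservation of mass does not follow from
completeness and \eqref{srf}.

\begin{theorem}\label{counter}
For every $n\ge1$ there are a smooth family $(g(t))_{t\ge0}$ of
complete flat metrics on $\R^n$ with $\partial g/\partial t\le0$ and a
solution $u\ge1$ such that $u(0,0)=2$ and $u(t,\cdot)\equiv1$ for
$t\ge1$. For $x=0$ this solution satisfies \eqref{cond} at every $t>0$,
while $\Ent(0)=2\log2$ and $\Ent(t)=0$ for $t\ge1$.
\end{theorem}

\begin{proof}
Taking products with a fixed Euclidean factor, we may assume $n=1$. The
metric will contract the part of the line beyond a point that escapes
to infinity as $t\uparrow1$.

\emph{Step 1: the metrics.} Let $\rho(t)=1/(1-t)$ and
$\beta(\xi)=\log(1+e^\xi)$, and put
\begin{equation*}
  b(t,r)=-4\rho(t)\,\beta(r-\rho(t))\quad(t<1),\qquad
  b(t,r)=0\quad(t\ge1).
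\end{equation*}
As $t\uparrow1$, each derivative of $b$ is $O(\rho^ke^{-\rho})$ for
some $k$, locally uniformly in $r$. So $b$ is smooth. Moreover $b\le0$
and $b_r\le0$, the function $b$ is bounded where $r$ is bounded above,
and $b_r$ is bounded on $[0,t']\times\R$ for each $t'<1$. It follows
that every local solution of $\dot r=b(t,r)$ extends to all of
$[0,\infty)$. Hence the flow $\Phi_t$ of this equation, with
$\Phi_0=\mathrm{id}$, consists of diffeomorphisms of $\R$. The metrics
$g(t)=\Phi_t^*dr^2$ are complete, and
$\partial_tg=2b_r(t,\Phi_t)\,g\le0$. A function $U(t,\Phi_t(y))$ solves
\eqref{heat} if and only if
\begin{equation}\label{drift}
  U_t+U_{rr}+bU_r=0 .
\end{equation}
The process $Y_t=\Phi_t(X_t)$ satisfies $dY=b(t,Y)\,dt+\sqrt2\,dW$,
where $W$ is a standard Brownian motion.

\emph{Step 2: a uniform gradient bound.} Let $\alpha=2\rho^2$, choose
$t_j\uparrow1$ with $t_j>1/2$, and define on $[0,t_j]\times\R$
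\begin{equation*}
  U_j(t,r)=c_j\,\E\big[\exp(\alpha(t_j)Y_{t_j})\mid Y_t=r\big],
\end{equation*}
with $c_j$ chosen so that $U_j(0,0)=1$. This is finite because $b\le0$,
and it is a smooth positive solution of \eqref{drift}. Since
$b_r\le0$, two copies of $Y$ driven by the same $W$ keep their order,
and their distance does not increase. Hence $v=\partial_r\log U_j$
satisfies $0\le v\le\alpha(t_j)$. It solves
\begin{equation*}
  \mathcal N(v):=v_t+v_{rr}+2vv_r+(bv)_r=0 .
\end{equation*}

We compare $v$ with $V(t,r)=\alpha(t)\gamma(r-\rho(t))$, where
$\gamma(\xi)=2+\beta(-\xi)$. With $\sigma=\beta'\in(0,1)$ we have
$\gamma'=-(1-\sigma)$, $\gamma''=\sigma(1-\sigma)$ and
$\beta\cdot(1-\sigma)\le\sigma$. So
$(\beta\gamma)'\ge\sigma(\gamma-1)\ge\sigma\gamma/2$. Using
$\dot\rho=\rho^2$, $\dot\alpha=2\rho\alpha$ and $\rho\ge1$, we find
\begin{align*}
  \frac{\mathcal N(V)}V
  &\le2\rho+(1-\sigma)\frac{\rho^2+\sigma}{\gamma}
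     -4\rho^2(1-\sigma)-2\rho\sigma\\
  &\le(1-\sigma)(2\rho+\rho^2-4\rho^2)\le0 .
\end{align*}
The difference $z=v-V$ is bounded above, is negative at time $t_j$, and
satisfies
\begin{equation*}
  z_t+z_{rr}+(b+2v)z_r+(b_r+2V_r)z\ge0 .
\end{equation*}
The drift grows at most linearly, and $b_r+2V_r\le0$. By the maximum
principle,
\begin{equation}\label{barrier}
  0\le\partial_r\log U_j\le V\quad\text{on }[0,t_j]\times\R .
\end{equation}

\emph{Step 3: the limit.} Since $U_j$ is non-decreasing in $r$,
\begin{equation*}
  1=\E[U_j(t,Y_t)]\ge U_j(t,r)\,\PP\{Y_t\ge r\}.
\end{equation*}
For each $r$ the probability is bounded away from zero for
$t\in[1/2,1]$. For $r=-1$ this is true for $t\in[0,1]$. Using
\eqref{barrier} for $t\le1/2$, we conclude that $U_j\le C_r$ on
$[0,t_j]\times(-\infty,r]$, with $C_r$ independent of $j$. So a
subsequence converges on $[0,1)\times\R$ to a solution $U\ge0$ of
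\eqref{drift} with $U(0,0)=1$.

Start $Y$ at $(t,r)$ and stop it when it reaches $r+1$. As $b\le0$,
this happens before time $1$ with probability at most
$e^{-1/(4(1-t))}$. Also
$U_j(t_j,r+1)\le e^{-\alpha(t_j)}C_{r+2}\to0$. Optional stopping
therefore gives
\begin{equation*}
  U(t,r)\le C_{r+1}\,e^{-1/(4(1-t))}.
\end{equation*}
Extended by zero to $t\ge1$, the function $U$ is a continuous weak
solution of \eqref{drift}, and hence a smooth one. We set
$u(t,y)=1+U(t,\Phi_t(y))$.

It remains to check \eqref{cond}, which is trivial for $t\ge1$. Let
$t<t'<1$. By \eqref{barrier}, $U\le Ce^{C|r|}$ on $[0,t']\times\R$.
Interior estimates on parabolic cylinders of radius comparable to
$1/(1+|r|)$ give bounds of the same form for $|U_r|$ and $|U_{rr}|$ at
time $t$. Since $u\ge1$, both integrands in \eqref{cond} are at most
$Ce^{C|Y_t|}$. This is integrable because $b$ is uniformly Lipschitz in
$r$ on $[0,t]\times\R$.
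\end{proof}

A nonnegative solution that vanishes for large $t$, like $u-1$ above,
is the only possible obstruction.

\begin{proposition}\label{equiv}
For a given flow the following are equivalent.
\begin{enumerate}
\item Every nonnegative solution is conservative.
\item Every nonnegative solution has non-decreasing entropy $\Ent$.
\item Every nonnegative solution with $\Ent(t)=o(t)$ is constant.
\item Every nonnegative solution that vanishes for large $t$ is zero.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorems~\ref{formulas} and~\ref{liouville}, (1) implies (2) and
(3). If $h$ violates (4), then $h(0,x)>0$, and $1+h$ violates (2) and
(3). Finally, suppose that $\E[u(T,X_T)]<u(0,x)$, and let
$h=u-P_{\cdot,T}u(T,\cdot)$. For every compactly supported cutoff
function $\chi$ we have $0\le h\le u-P_{\cdot,T}(\chi u(T,\cdot))$. So
$h\to0$ locally uniformly as $t\uparrow T$, and its extension by zero
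violates (4).
\end{proof}

\section{Conservation of mass under Ricci flow}
Property (4) of Proposition~\ref{equiv} is Widder's uniqueness theorem
\cite{Wi}. For a fixed metric with Ricci curvature bounded below it was
proved in \cite{LY,Do}. We now establish it for evolving metrics. Let
$R$ denote the scalar curvature.

\begin{theorem}\label{widder}
Assume one of the following:
\begin{enumerate}
\item[(a)] $\partial g/\partial t=2\Ric$, and $R$ is bounded on
$[0,T]\times M$ for every $T$;
\item[(b)] $|\partial g/\partial t|$ is bounded on $[0,T]\times M$ for
every $T$.
\end{enumerate}
Then every nonnegative solution is conservative. Hence \eqref{two}
holds for every positive solution, \eqref{slope} holds with $\Ent$ in
place of $\Ent_M$, and every nonnegative solution with
$\liminf_{t\to\infty}\Ent(t)/t\le0$ is constant.
\end{theorem}

The proof rests on three lemmas. The first reduces the theorem to two
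properties of distances. Its proof follows the growth argument of
Krylov and Safonov \cite{KrS}, with \eqref{harnack} in place of their
measure estimate.

\begin{lemma}\label{criterion}
Suppose that for each compact interval in $(0,\infty)$ there is
$L\ge1$ such that, for all $s<t$ in this interval and all $y,z\in M$,
\begin{align}
  \E_{s,y}\left[d_t(y,X_t)\right]&\le L\sqrt{t-s},\label{H1}\\
  d_s(y,z)&\le L\,(1+d_t(y,z)).\label{H2}
\end{align}
Then every nonnegative solution $u$ is conservative.
\end{lemma}

\begin{proof}
Fix $0<T_0<T_1$, put $T=T_1+2$, and take $L$ for the interval
$[T_0/2,T]$. Constants may depend on these data and on $u$. On
$[T_0/2,T_1+1]\times M$ consider
\begin{equation*}
  \eta(s,y)=\E_{s,y}\left[d_T(x,X_T)\right].
\end{equation*}
By \eqref{H1}, $|\eta(s,y)-d_T(x,y)|\le L\sqrt T$. So $\eta$ is a
solution with compact sublevel sets, and by \eqref{H2}
\begin{equation}\label{deta}
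  d_r(x,y)\le C(1+\eta(s,y)),\qquad r,s\in[T_0/2,T_1+1].
\end{equation}
Lemma~\ref{semigroup}(2) gives $|\nabla\eta|\le1$. The exponential
martingale inequality then yields, for $\ell>0$,
\begin{equation}\label{tail}
  \PP_{s,y}\Big\{\sup_{s\le r\le t}\eta(r,X_r)\ge\eta(s,y)+\ell\Big\}
  \le e^{-\ell^2/(4(t-s))}.
\end{equation}

\emph{Step 1.} Define $N$ by $2^N=4e^{8L^2}$. Let $s\in[T_0,T_1+1]$ and
$0<\delta\le\sqrt{T_0}$. We claim that
\begin{equation}\label{spread}
  u(s,\cdot)\ge m\text{ on }B_s(y,\delta)\quad\Longrightarrow\quad
  \delta^Nm\le Ce^{C\eta(s,y)^2}.
\end{equation}
Put $s'=s-\delta^2/(4L^2)$. By \eqref{H1} and Markov's inequality,
$P_{s',s}1_{B_s(y,\delta)}(y)\ge1/2$. Since
$u(s',\cdot)\ge P_{s',s}u(s,\cdot)$, inequality \eqref{harnack} gives
\begin{equation}\label{onestep}
  u(s',z)\ge\frac m4\exp\left(-2L^2d_{s'}(y,z)^2/\delta^2\right),
  \qquad z\in M.
\end{equation}
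In particular $u(s',\cdot)\ge2^{-N}m$ on $B_{s'}(y,2\delta)$. We double
the radius in this way until it lies in $(\sqrt{T_0}/2,\sqrt{T_0}]$,
and then apply \eqref{onestep} once more with $z=x$. The total time
used is at most $T_0/3$. In view of \eqref{deta} we obtain
\begin{equation*}
  \max_{[0,T]}u(\cdot,x)\ge\frac m4
  \Big(\frac{\delta}{\sqrt{T_0}}\Big)^Ne^{-C(1+\eta(s,y))^2},
\end{equation*}
which proves \eqref{spread}.

\emph{Step 2.} We show that
\begin{equation}\label{gauss}
  u\le Ce^{C\eta^2}\quad\text{on }[T_0,T_1]\times M .
\end{equation}
Let $(s_0,y_0)$ be a point of this set with $u(s_0,y_0)>0$. For
$s_0\le s\le s_0+1$ put
\begin{equation*}
  \psi(s,y)=1-(s-s_0)-\big(\eta(s,y)-\eta(s_0,y_0)\big)^+ .
\end{equation*}
Let $(s,y)$ maximize $\psi^Nu$ on the compact set $\{\psi\ge0\}$, and
write $\kappa=\psi(s,y)\in(0,1]$ and $m=u(s,y)$. Then
$u(s_0,y_0)\le\kappa^Nm$, and $u\le2^Nm$ on $\{\psi\ge\kappa/2\}$.

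Fix $0<\varepsilon\le\min(1/2,\sqrt{T_0})$ with
$e^{-1/(64\varepsilon^2)}\le2^{-N-2}$, and put
$\delta=\varepsilon\kappa$ and $t=s+\delta^2$. Start $X$ at $(s,y)$,
and let $\tau$ be the first time at which
$\eta(r,X_r)=\eta(s,y)+\kappa/4$. Up to time $t\wedge\tau$ the process
stays in $\{\psi\ge\kappa/2\}$, and
$\PP_{s,y}\{\tau\le t\}\le2^{-N-2}$ by \eqref{tail}. With
$H=\{u(t,\cdot)\ge m/2\}$, optional stopping gives
\begin{equation*}
  m\le\frac m4+\frac m2+2^Nm\,P_{s,t}1_H(y).
\end{equation*}
So $P_{s,t}1_H(y)\ge2^{-N-2}$. By \eqref{harnack},
$u(s,\cdot)\ge\frac m2P_{s,t}1_H\ge m/C$ on $B_s(y,\delta)$. Now
\eqref{spread} gives $\kappa^Nm\le Ce^{C\eta(s,y)^2}$. Since
$\eta(s,y)\le\eta(s_0,y_0)+1$, this proves \eqref{gauss}.

\emph{Step 3.} Let $T_0\le s<t\le T_1$. By \eqref{tail} and
\eqref{gauss}, $\sup_{s\le r\le t}u(r,X_r)$ is $\PP_{s,y}$-integrable
once $t-s$ is smaller than a constant independent of $s$ and $y$. For
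such times $u(s,\cdot)=P_{s,t}u(t,\cdot)$. By the semigroup property,
and since $T_0$ and $T_1$ are arbitrary, this holds for all $0<s<t$.
Both sides are continuous at $s=0$.
\end{proof}

The second lemma is the usual localized maximum principle of Li and Yau
\cite{LY}. Its time variable $\tau$ will run in either direction.

\begin{lemma}\label{maxp}
Let $F$ and $\phi$ be smooth on $(0,\tau_0]\times M$, let the metric
depend smoothly on $\tau$, and let
$\LL=-\partial_\tau+\Delta+2\langle\nabla\phi,\nabla\,\cdot\,\rangle$.
Suppose that $\LL F\ge c(F+|\nabla\phi|^2)^2$ wherever $F\ge C_0$, with
$c,C_0>0$. Let $\chi\colon[0,\tau_0]\times M\to[0,1]$ be continuous
with compact support, and suppose that
\begin{equation}\label{cutoff}
  |\nabla\chi|^2\le C_1\chi,\qquad(\Delta-\partial_\tau)\chi\ge-C_1
\end{equation}
in the sense of smooth lower barriers. Then, with $C_2=3C_1+C_1/(2c)$,
\begin{equation*}
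  \tau\chi F\le\max\{\tau_0C_0,\ (1+\tau_0C_2)/c\}.
\end{equation*}
\end{lemma}

\begin{proof}
Consider a positive maximum of $G=(\tau-\varepsilon)\chi F$ on
$[\varepsilon,\tau_0]\times M$. We may assume that $F\ge C_0$ there
and, after passing to a barrier, that $\chi$ is smooth nearby. At this
point $\nabla F=-F\nabla\chi/\chi$, so
\begin{equation*}
  \LL(\chi F)\ge F\left(c\chi F+2c\chi|\nabla\phi|^2
  -2\sqrt{C_1\chi}\,|\nabla\phi|-3C_1\right)\ge F(c\chi F-C_2).
\end{equation*}
From $0\ge\LL G=-\chi F+(\tau-\varepsilon)\LL(\chi F)$ we get
$cG\le1+\tau_0C_2$. Let $\varepsilon\to0$.
\end{proof}

The third lemma compares the operators $P_{s,t}$ at different times. On
closed manifolds, \eqref{time1} follows from the Li--Yau estimate of
Zhang and Zhu \cite{ZZ}, and we use a variant of their test function.
Likewise \eqref{time2} follows there from the Harnack estimates of Cao
\cite{Ca} and Kuang and Zhang \cite{KZ}. In the complete case the
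difficulty is that cutoff functions built from the distance serve only
for \eqref{time1}. For \eqref{time2} we build them from the heat flow,
in the spirit of \cite{BZ}.

\begin{lemma}\label{time}
Assume \textup{(a)}. For every $T$ there are $C$ and $L$ such that
\eqref{H1} holds for $0\le s<t\le T$ and, for all measurable $f\ge0$
and $0\le r<s<t\le T$,
\begin{align}
  P_{s,t}f&\le\Big(\frac{t-r}{t-s}\Big)^CP_{r,t}f,\label{time1}\\
  P_{r,s}f&\le\Big(\frac{t-r}{s-r}\Big)^CP_{r,t}f.\label{time2}
\end{align}
\end{lemma}

\begin{proof}
Choose $K>0$ with $|R|\le K$ on $[0,T+1]\times M$. Steps 1 and 2 are
carried out on $[0,T+1]$. Fix a smooth non-increasing function $\theta$
with $\theta=1$ on $[0,1]$ and $\theta=0$ on $[2,\infty)$.

\emph{Step 1: proof of \eqref{time1}.} We may assume that $f$ is
bounded and not almost everywhere zero. Let
$\phi(s,\cdot)=\log P_{s,t}f$, $q=|\nabla\phi|^2$ and $\tau=t-s$, so
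that $\LL=\partial_s+\Delta+2\langle\nabla\phi,\nabla\,\cdot\,\rangle$.
Under (a) the Laplacian varies by
$(\partial_s\Delta)w=-2\langle\Ric,\nabla\nabla w\rangle$, and
$(\partial_s+\Delta)R=-2|\Ric|^2$. Together with Bochner's formula this
gives
\begin{gather*}
  \LL q=2|\nabla\nabla\phi|^2,\qquad
  \LL(\partial_s\phi)=2\langle\Ric,\nabla\nabla\phi+d\phi\otimes d\phi\rangle,\\
  \LL e^{-R}=e^{-R}\left(2|\Ric|^2+|\nabla R|^2
  -2\langle\nabla\phi,\nabla R\rangle\right)\ge e^{-R}(2|\Ric|^2-q).
\end{gather*}
Put $F=\partial_s\phi+q/2+16n\,e^{K-R}$. The last summand lies between
$16n$ and $K'=16n\,e^{2K}$. Hence
\begin{align*}
  \LL F&\ge|\nabla\nabla\phi|^2-2|\Ric|\,(|\nabla\nabla\phi|+q)
  +32n|\Ric|^2-K'q\\
  &\ge\frac12|\nabla\nabla\phi|^2-\frac{q^2}{16n}-K'q .
\end{align*}
Where $F\ge32nK'$ we have $-\Delta\phi=\partial_s\phi+q\ge(F+q)/2$, and
therefore
\begin{equation*}
  \LL F\ge\frac{(F+q)^2}{8n}-\frac{q^2}{16n}-K'q\ge\frac{(F+q)^2}{32n}.
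\end{equation*}
By \cite[Lemma~8.3(a)]{Pe}, $(\partial_s+\Delta)d_s(x,\cdot)$ is
bounded above outside $B_s(x,1)$ in the barrier sense, by a constant
depending only on $n$ and on an upper bound for $\Ric$ on $B_s(x,1)$.
So $\chi=\theta(d_s(x,\cdot)/\ell)^2$ satisfies \eqref{cutoff} with
$C_1=1$ for large $\ell$. It has compact support by completeness.
Letting $\ell\to\infty$ in Lemma~\ref{maxp}, we get
$\partial_s\phi\le F\le C/(t-s)$. Integration in $s$ gives
\eqref{time1}.

\emph{Step 2: proof of \eqref{H1}.} Let $f=d_t(y,\cdot)$,
$s_k=t-2^{-k}(t-s)$ and $m_k=P_{s_k,t}f(y)$. By \eqref{time1} and
Lemma~\ref{semigroup}(2),
\begin{equation*}
  |m_{k+1}-m_k|^2\le P_{s_{k+1},t}(f-m_k)^2(y)
  \le2^CP_{s_k,t}(f-m_k)^2(y)\le2^{C+1-k}(t-s).
\end{equation*}
Under $\PP_{s_k,y}$ the variable $f(X_t)$ tends to zero in probability
as $k\to\infty$, and its variance tends to zero. So $m_k\to0$, and
summation gives $m_0\le L\sqrt{t-s}$.

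\emph{Step 3: proof of \eqref{time2}.} On $[0,T]\times M$ let
$v=P_{\cdot,T+1}1_{B_{T+1}(x,\ell)}$. Step 1, applied to the indicators
of this ball and of its complement, gives
$|\Delta v|=|\partial_sv|\le C$. Moreover $|\nabla v|\le1$ by
\eqref{hamilton}. By Step 2 and Markov's inequality, $v\le1/3$ outside
a compact set. Finally $v\uparrow1$ as $\ell\to\infty$. So the
functions $\chi=\theta(3(1-v))^2$ have compact support and tend to $1$.
They satisfy \eqref{cutoff} for both directions of time, with $C_1$
independent of $\ell$.

Now fix $(r,z)$, and let $\phi(t,\cdot)=\log p(r,z;t,\cdot)$ and
$\tau=t-r$. Then $\partial_t\phi=\Delta\phi+|\nabla\phi|^2-R$. For
$F=R-2\Delta\phi-|\nabla\phi|^2$, Perelman's identity (see
\cite[Section~9]{Pe} and \cite{Ca,KZ}) gives
\begin{equation*}
  \LL F=2|\Ric-\nabla\nabla\phi|^2\ge\frac2n(R-\Delta\phi)^2
  =\frac{(F+|\nabla\phi|^2+R)^2}{2n}.
\end{equation*}
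This is at least $(F+|\nabla\phi|^2)^2/(8n)$ where $F\ge2K$. So
Lemma~\ref{maxp} gives $F\le C/(t-r)$. The logarithmic time derivative
of the measure $p(r,z;t,\cdot)\vol_{g(t)}$ is therefore
\begin{equation*}
  \partial_t\phi+R=\frac12\left(|\nabla\phi|^2+R-F\right)
  \ge-\frac{C}{t-r},
\end{equation*}
with a larger $C$. Integration in $t$ gives \eqref{time2}.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{widder})]
It suffices to verify \eqref{H1} and \eqref{H2}. The remaining
assertions then follow from Theorems~\ref{formulas}, \ref{liouville}
and~\ref{rate}.

In case (b) the metrics are uniformly equivalent on $[0,T]$, which
gives \eqref{H2}. By \eqref{srf} their Ricci curvature is bounded
below. The Laplacian comparison theorem gives
\begin{equation*}
  (\partial_t+\Delta)\,d_t(y,\cdot)^2\le C\,(1+d_t(y,\cdot)^2)
\end{equation*}
off the cut locus, with $C$ independent of $y$. In It\^o's formula for
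the radial process the cut locus contributes a non-increasing term
\cite[Theorem~2]{KP}. So \eqref{H1} follows from Gronwall's lemma.

In case (a), \eqref{H1} is part of Lemma~\ref{time}. For \eqref{H2} we
use a packing argument, as Bamler and Zhang \cite{BZ} did on closed
noncollapsed flows (see \cite{Hu} for collapsing initial data). We
count balls by their heat kernel measure, so that no volume bound is
needed.

Let $0<T_0\le s<t\le T$, and suppose first that $\delta=\sqrt{t-s}$
satisfies $\delta^2\le T_0$. Put $r=s-\delta^2\ge0$ and
$t'=t+\delta^2$, and take the constants of Lemma~\ref{time} for
$[0,2T]$. For $z\in M$ let $H_z=B_s(z,2L\delta)$. By \eqref{H1},
$P_{r,s}1_{H_z}(z)\ge1/2$. So by \eqref{time2},
\begin{equation*}
  P_{r,t}\big(P_{t,t'}1_{H_z}\big)(z)\ge3^{-C}/2=:2c .
\end{equation*}
By \eqref{H1} again, $\PP_{r,z}\{d_t(z,X_t)>2L\delta/c\}<c$. Hence
$P_{t,t'}1_{H_z}\ge c$ at some point of $B_t(z,2L\delta/c)$. Now
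\eqref{harnack} yields $c'>0$, depending only on $c$ and $L$, such that
\begin{equation*}
  P_{t,t'}1_{H_z}(y)\ge c'\quad\text{whenever }z\in B_t(y,\delta).
\end{equation*}
For fixed $y$, at most $1/c'$ of these sets $H_z$ can therefore be
pairwise disjoint. Points whose $d_s$-distances from $y$ are distinct
multiples of $5L\delta$ give disjoint sets. As $B_t(y,\delta)$ is
connected, it follows that $d_s(y,\cdot)\le5L\delta/c'$ on
$B_t(y,\delta)$. Subdividing a minimizing $g(t)$-geodesic, we obtain
\begin{equation*}
  d_s(y,z)\le\frac{5L}{c'}\left(d_t(y,z)+\sqrt{t-s}\right),
  \qquad y,z\in M .
\end{equation*}
For arbitrary $s<t$ in $[T_0,T]$, at most $T/T_0$ applications of this
inequality give \eqref{H2}.
\end{proof}

\end{document}
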